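\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}

\title{An elementary proof of the sharp threshold for $k$-regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Letzter's theorem that, for $k\ge3$, the threshold for the appearance of a $k$-regular subgraph in $G(n,p)$ is sharp. It rests on Bessel's inequality and a single edge switching, and needs neither Friedgut's theorem nor hypercontractivity. The same proof applies to the $k$-core.
\end{abstract}

\section{Introduction}

In the random graph $G(n,p)$, each pair of elements of $[n]=\{1,\ldots,n\}$ is an edge with probability $p$, independently of the other pairs. A family $\A=\A(n)$ of graphs on $[n]$ is a \emph{monotone symmetric property} if membership survives both adding edges and relabelling vertices. Write
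\[
\mu(p)=\Pr[G(n,p)\in\A].
\]
The threshold of $\A$ is \emph{sharp} if some sequence $p^*=p^*(n)$ satisfies
\[
\mu((1-\eps)p^*)\to0\quad\text{and}\quad\mu((1+\eps)p^*)\to1
\qquad\text{for every fixed }0<\eps<1 .
\]
For example, the threshold for containing a $2$-regular subgraph is not sharp, because of short cycles. (Regular subgraphs are always understood to be nonempty.)

For $k\ge3$, Bollob\'as, Kim and Verstra\"ete \cite{BKV} showed that $k$-regular subgraphs appear when $p$ is of order $1/n$, and conjectured that the threshold is sharp. Letzter \cite{Letzter} proved their conjecture.

\begin{thm}[Letzter]\label{regular}
For every fixed $k\ge3$, the threshold for $G(n,p)$ to contain a $k$-regular subgraph is sharp.
\end{thm}

For large $k$ this threshold is known to lie close to that of the $k$-core \cite{PVW,CM,MMP}, but these bounds do not give sharpness for any fixed $k$. As far as we know, the proof in \cite{Letzter} is the only earlier one. It starts from Friedgut's theorem \cite{Friedgut}: if the threshold is not sharp, then planting some fixed graph makes the property very likely. A sequence of conditionings, with an extra round to deal with parity, then replaces the planted graph by a few random edges. This contradicts a lemma of Achlioptas and Friedgut \cite{AF}.

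Our aim is to prove Theorem \ref{regular} directly. We use no general sharp threshold theorem, and there is no parity case. Apart from elementary probability and linear algebra, the only input is the following theorem of Erd\H{o}s and R\'enyi \cite{ER}: for fixed $\delta>0$, even $n$ and $p\ge(1+\delta)\log n/n$, the graph $G(n,p)$ has a perfect matching with probability $1-o(1)$. It serves only to show that $p^*=O(\log n/n)$.

Several ingredients come from earlier work. Grouping Fourier coefficients by isomorphism type and discarding the large graphs is the starting point of Friedgut's proof \cite{Friedgut}, and Corollary \ref{criterion} below is a criterion of his type for sparse graphs. Restrictions are combined with symmetry by Bourgain and Kalai \cite{BK}. The recent preprint \cite{OpenAI} uses, together with hypercontractivity, the symmetry that remains after conditioning on an induced subgraph. Comparing a planted graph with a harmless one is the strategy of \cite{AF,Letzter}, and switchings are a standard tool (see \cite{McKay}). What we add is the short estimate in Lemma \ref{component}. It reduces the problem to planted graphs that are connected and have at most one cycle, for which one switching is enough.

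\subsection{The Structure of the Paper}
Section \ref{pre} explains the plan and proves two lemmas that hold for all monotone symmetric properties. Theorem \ref{regular} is deduced in Section \ref{proofs}, and Section \ref{core} treats the $k$-core.

\section{Preliminaries}\label{pre}

We identify a graph $T$ with its set of edges. Thus $|T|$ is the number of edges, $V(T)$ is the set of vertices they cover, and $v(T)=|V(T)|$. The notation $\tO(x)$ stands for $O(x\log^Cn)$ with some constant $C$. Implicit constants may depend on the fixed graphs involved.

In this section $\A$ is any monotone symmetric property, $G=G(n,p)$, and $p=p(n)$ satisfies
\begin{equation}\label{standing}
p=\Omega(1/n),\qquad p=O(\log n/n),\qquad p\,\mu'(p)=O(1).
\end{equation}
The \emph{boost} of a graph $T$ with vertices in $[n]$ is
\[
b(T)=\Pr[G\notin\A,\ G\cup T\in\A]=\Pr[G\cup T\in\A]-\mu(p).
\]
It depends only on the isomorphism type of $T$.

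The plan is to show that the variance $\mu(p)(1-\mu(p))$ tends to $0$; sharpness then follows from the mean value theorem. The variance is controlled by the boosts of fixed connected graphs. Graphs with more edges than vertices are too rare to matter, and a tree has hardly more effect than a single edge. This leaves the \emph{unicyclic} graphs, that is, the connected graphs with exactly one cycle. Regular subgraphs enter only in Section \ref{proofs}, where a switching turns a unicyclic graph into a tree.

Let $f$ be the indicator function of $\A$. The functions
\[
\chi_H=\prod_{e\in H}\frac{\mathbf 1[e\in G]-p}{\sqrt{p(1-p)}},\qquad H\subseteq K_n,
\]
form an orthonormal basis for the functions of $G$. The coefficient $\hat f(H)=\Ex[f\chi_H]$ depends only on the isomorphism type of $H$. We need the standard identities of Parseval and Margulis--Russo (see \cite[Section 8.4]{OD}):
\begin{equation}\label{identities}
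\sum_{H\ne\emptyset}\hat f(H)^2=\mu(p)(1-\mu(p)),\qquad
\sum_H|H|\,\hat f(H)^2=p(1-p)\mu'(p)=p\binom n2 b(K_2).
\end{equation}
To check the second, put $D_e=f(G+e)-f(G-e)\in\{0,1\}$. Parseval's identity for $D_e$ gives $\sum_{H\ni e}\hat f(H)^2=p(1-p)\Ex D_e$, while $\mu'(p)=\sum_e\Ex D_e$ and $b(K_2)=(1-p)\Ex D_e$.

\subsection{Main Lemmas}

Let $w(H)$ be the sum of $\hat f(H')^2$ over all copies $H'$ of $H$ in $K_n$. The first lemma bounds $w(H)$ in terms of any one component of $H$.

\begin{lemma}\label{component}
If $T$ is a connected component of a fixed nonempty graph $H$, then
\[
w(H)=\tO\bigl(n^{(v(T)-|T|)/2}\,b(T)\bigr).
\]
\end{lemma}

\begin{proof}
Split $[n]$ into sets $U$ and $W$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Place $T$ inside $W$, and let
\[
g=\Ex\bigl[f\chi_T\bigm|G[U]\bigr].
\]
We make three observations about $g$.

First, there are $\Theta(n^{v(H)-v(T)})$ copies $R$ of $H\setminus T$ inside $U$ (just the empty graph if $H=T$). Each satisfies $\Ex[g\chi_R]=\hat f(T\cup R)=\hat f(H)$. Since $w(H)=O(n^{v(H)})\hat f(H)^2$, Bessel's inequality gives
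\begin{equation}\label{first}
w(H)=O(n^{v(T)})\,\Ex[g^2].
\end{equation}

Second, condition on any value of $G[U]$. As $T'$ ranges over the $\Theta(n^{v(T)})$ copies of $T$ inside $W$, the functions $\chi_{T'}$ remain orthonormal. They all have the same inner product $g$ with $f$, because permuting $W$ changes neither $G[U]$ nor $f$. As $f^2\le1$, Bessel's inequality gives
\begin{equation}\label{second}
\max|g|=O(n^{-v(T)/2}).
\end{equation}

Third, $\chi_T$ has mean zero and is independent of $G\setminus T$. So we may replace $f$ by $f(G)-f(G\setminus T)$ in the definition of $g$. This difference lies between $0$ and $D_T=f(G\cup T)-f(G\setminus T)$, which depends only on $G\setminus T$. Considering the event $G\cap T=\emptyset$ shows that $b(T)\ge(1-p)^{|T|}\,\Ex D_T$. Also $\Ex|\chi_T|=(4p(1-p))^{|T|/2}$. Hence
\begin{equation}\label{third}
\Ex|g|\le\Ex|\chi_T|\cdot\Ex D_T=\tO\bigl(n^{-|T|/2}\,b(T)\bigr).
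\end{equation}

The lemma follows from \eqref{first}--\eqref{third} and $\Ex[g^2]\le\max|g|\cdot\Ex|g|$.
\end{proof}

The second lemma says that planting a tree has little effect. The reason is that $G$ already has, on average, $\Omega(1)$ copies of any fixed tree at each vertex.

\begin{lemma}\label{trees}
Every fixed tree $T$ satisfies $b(T)=\tO(1/n)$.
\end{lemma}

\begin{proof}
By \eqref{standing} and \eqref{identities}, $b(K_2)=O(1/n)$. We continue by induction on $|T|$. Write $T=T_0+uv$, where $v$ is a leaf of $T$ and $T_0$ is a tree with $t\ge1$ edges. Let $B$ be the event that $G\notin\A$ and $G+uv\in\A$. Then
\[
\Pr[B]=b(K_2),\qquad \Pr[B\mid T_0\subseteq G]=b(T)-b(T_0).
\]
The tree $T_0$ has $\Theta(n^t)$ images under the permutations of $[n]$ that fix $u$ and $v$. Let $Z$ count those contained in $G$. Then $\Ex Z=\Omega(1)$ and $Z\le\Delta^t$, where $\Delta$ is the maximum degree of $G$. The union bound $\Pr[\Delta\ge d]\le n(np)^d/d!$ gives
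\begin{equation}\label{degree}
\Pr[\Delta>\log^2n]=n^{-\omega(1)}.
\end{equation}
Since these permutations preserve $B$,
\[
\bigl(b(T)-b(T_0)\bigr)\,\Ex Z=\Ex[Z\mathbf 1_B]
\le(\log n)^{2t}\,b(K_2)+n^t\Pr[\Delta>\log^2n]=\tO(1/n).\qedhere
\]
\end{proof}

\begin{cor}\label{criterion}
Assume \eqref{standing}. If $b(T)\to0$ for every fixed unicyclic graph $T$, then $\mu(p)(1-\mu(p))\to0$.
\end{cor}

\begin{proof}
Let $H$ be a fixed nonempty graph and $T$ one of its components. Lemma \ref{component} shows that $w(H)\to0$ in each of the three possible cases:
\begin{itemize}
\item If $|T|=v(T)-1$, then $w(H)=\tO(n^{-1/2})$ by Lemma \ref{trees}.
\item If $|T|\ge v(T)+1$, then $w(H)=\tO(n^{-1/2})$ because $b(T)\le1$.
\item If $|T|=v(T)$, then $w(H)=\tO(b(T))$. To absorb the logarithms, the convergence $b(T)\to0$ in the hypothesis is required to hold at a polynomial rate: throughout, the hypothesis means
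\begin{equation}\label{rate}
b(T)\le n^{-\Omega(1)}\quad\text{for every fixed unicyclic }T,
\end{equation}
and this is the form in which we verify it below.
\end{itemize}
For fixed $K$ there are finitely many isomorphism types of graphs with at most $K$ edges. Thus \eqref{identities} gives
\[
\mu(p)(1-\mu(p))\le o(1)+\sum_{|H|>K}\hat f(H)^2\le o(1)+\frac{p\,\mu'(p)}{K}.
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

Fix $k\ge3$. From now on $\A$ consists of the graphs that contain a $k$-regular subgraph. We first verify \eqref{rate}. In the next two claims $p$ satisfies \eqref{standing}, and $T$ is a fixed unicyclic graph on $r$ vertices.

\begin{claim}\label{large}
With probability $1-\tO(n^{-1/5})$, every nonempty subgraph of $G\cup T$ with minimum degree at least $3$ has more than $n^{1/10}$ vertices.
\end{claim}

\begin{proof}
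Suppose that such a subgraph has $s\le n^{1/10}$ vertices outside $V(T)$. It cannot be contained in $T$. So if $s=0$, then $G$ has an edge inside $V(T)$, which happens with probability $O(p)$. If $s\ge1$, then these $s$ vertices meet at least $3s/2$ edges of the subgraph. All of these edges belong to $G$, and they lie within the $s$ vertices together with $V(T)$. Since $(s+r)^2p=\tO(n^{-4/5})$, the probability of this is at most
\[
\sum_{1\le s\le n^{1/10}}n^s\bigl((s+r)^2p\bigr)^{3s/2}
\le\sum_{s\ge1}\bigl(\tO(n^{-1/5})\bigr)^s=\tO(n^{-1/5}).\qedhere
\]
\end{proof}

\begin{claim}\label{switch}
$b(T)=\tO(n^{-1/10})$.
\end{claim}

\begin{proof}
Let $uv$ be an edge of the cycle of $T$. Then $T_0=T-uv$ is a tree, and so is
\[
T_{xy}=T_0+ux+vy
\]
for any distinct $x,y\notin V(T)$. Let $Y$ count the ordered pairs $(x,y)$ of such vertices for which
\[
xy\in G,\qquad G-xy\notin\A,\qquad (G-xy)\cup T_{xy}\in\A .
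\]
A graph containing $xy$ is $p/(1-p)$ times as likely as the same graph without $xy$. So each pair is counted with probability at most $\frac{p}{1-p}\,b(T_{xy})$, which is $\tO(n^{-2})$ by Lemma \ref{trees}. Therefore $\Ex Y=\tO(1)$.

Now suppose that $G\cup T_0\notin\A$, that $G\cup T\in\A$, and that the conclusion of Claim \ref{large} holds. Take a $k$-regular subgraph $F$ of $G\cup T$. It contains $uv$ and has more than $\frac32n^{1/10}$ edges. Let $X$ consist of $V(T)$ and the neighbours of $u$ and $v$ in $F$. Only $O(1)$ edges of $F$ meet $X$, so for large $n$ at least $n^{1/10}$ edges $xy$ of $F$ avoid it. Each such edge belongs to $G$, and
\[
F-uv-xy+ux+vy
\]
is a simple graph with the same degrees as $F$, contained in $(G-xy)\cup T_{xy}$. Moreover $G-xy\notin\A$ by monotonicity. Thus $Y\ge n^{1/10}$.

By Lemma \ref{trees}, Claim \ref{large} and Markov's inequality,
\[
b(T)\le b(T_0)+\tO(n^{-1/5})+\Pr[Y\ge n^{1/10}]=\tO(n^{-1/10}).\qedhere
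\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
For $n>k$, choose $p^*$ with $\mu(p^*)=1/2$. For large $n$ we have
\[
\frac1{2n}\le p^*\le\frac{2k\log n}{n}.
\]
Indeed, at $p=1/(2n)$ the expected number of cycles is at most $\sum_{l\ge3}2^{-l}=1/4$. At $p=2k\log n/n$, colour the edges independently and uniformly with $k$ colours. By the Erd\H{o}s--R\'enyi theorem, with probability $1-o(1)$ each colour class contains a perfect matching of the first $2\lfloor n/2\rfloor$ vertices. The union of these matchings is $k$-regular.

Fix $0<\eps<1$. By the mean value theorem there are
\[
p_-\in\bigl((1-\eps)p^*,p^*\bigr)\quad\text{and}\quad p_+\in\bigl(p^*,(1+\eps)p^*\bigr)
\]
with $\mu'(p_\pm)\le1/(\eps p^*)$. Both sequences satisfy \eqref{standing}, and hence also \eqref{rate} by Claim \ref{switch}. Corollary \ref{criterion} gives $\mu(p_\pm)(1-\mu(p_\pm))\to0$. Since $\mu(p_-)\le1/2\le\mu(p_+)$, we conclude that
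\[
\mu((1-\eps)p^*)\le\mu(p_-)\to0,\qquad \mu((1+\eps)p^*)\ge\mu(p_+)\to1.\qedhere
\]
\end{proof}

\section{Sharpness for the $k$-core}\label{core}

A graph has a nonempty $k$-core exactly when it has a nonempty subgraph of minimum degree at least $k$. Pittel, Spencer and Wormald \cite{PSW} determined the threshold for this property, and a second proof of its sharpness is sketched in \cite{Letzter}. Because a switching preserves all degrees, our argument covers it too, as the case $D=\{k,k+1,\ldots\}$ of the following statement.

\begin{thm}
For every fixed nonempty set $D\subseteq\{3,4,\ldots\}$, the threshold for $G(n,p)$ to contain a nonempty subgraph with all degrees in $D$ is sharp.
\end{thm}

\begin{proof}
Repeat Section \ref{proofs} for this property, with $k=\min D$ and with $F$ a subgraph whose degrees lie in $D$. The bounds on $p^*$ still hold, since a $k$-regular subgraph gives the property and the property forces a cycle. The only other use of regularity was to bound the number of edges of $F$ that meet $X$. By \eqref{degree}, outside an event of probability $n^{-\omega(1)}$ the maximum degree of $G\cup T$ is at most $\log^2n+r$. Then only $\tO(1)$ edges of $F$ meet $X$, so again at least $n^{1/10}$ edges avoid it.
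\end{proof}

\end{document}
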